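\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bdd}{\partial}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{The distortion of knotted surfaces in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1983 Gromov asked whether every knot can be isotoped to have distortion less than a universal constant, and in 2011 Pardon showed that the answer is no. We settle the corresponding question for closed surfaces in $\R^3$: in each positive genus there are isotopy classes of arbitrarily large distortion, and their distortion stays large under any number of stabilizations. We also show that a closed surface of any genus whose distortion is less than $5\pi/3$ is unknotted.
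\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed connected submanifold of Euclidean space, and let $d_X(x,y)$ be the length of a shortest path in $X$ from $x$ to $y$. Following Gromov \cite{Gr}, the \emph{distortion} of $X$ is
\[ \delta(X)=\sup_{x\neq y\in X}\frac{d_X(x,y)}{|x-y|}. \]
Gromov asked \cite[p.~114]{Gr} whether every knot in $\R^3$ has a representative of distortion less than $100$, and in particular whether this is so for the torus knots $T_{p,q}$. Pardon \cite{Pa} answered both questions by showing that each representative of $T_{p,q}$ has distortion at least $\min(p,q)/160$. Other families of large distortion appear in \cite{GG} and \cite{BCTT}. At the opposite end of the scale, Denne and Sullivan \cite{DS} showed that a tame knot of distortion less than $5\pi/3$ is trivial.

The other closed submanifolds of $\R^3$ that can knot are the surfaces of positive genus, and about these less is known. Baader, Studer and Z\"ust \cite{BSZ} proved that $\pi/2$ is a sharp lower bound for their distortion. We know of no earlier bound that detects the knotting of a surface of arbitrary genus. Here we prove the following, for smooth closed connected surfaces in $\R^3$.

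\begin{itemize}
\item \emph{For all $g,n\geq 1$ there is a surface of genus $g$, bounding a handlebody with hyperbolic exterior, such that every surface isotopic to it, or to any stabilization of it, has distortion at least $n/84$} (Theorem \ref{thm:main}). So Gromov's question has a negative answer for surfaces of each positive genus.
\item \emph{Every torus isotopic to the boundary of a tubular neighborhood of $T_{p,q}$ has distortion at least $\sqrt{\min(p,q)}/170$} (Theorem \ref{thm:tube}).
\item \emph{Every surface of distortion less than $5\pi/3$ is unknotted} (Corollary \ref{cor:unknotted}). That is, it is a standard Heegaard surface of $S^3=\R^3\cup\{\infty\}$.
\end{itemize}

Some care is needed in passing from curves to surfaces. A complicated knot on a surface says nothing about the distortion of the surface, since a torus of revolution contains every $T_{p,q}$. Moreover Pardon's argument starts from the fact that a curve of small distortion meets a typical small sphere in few points, whereas distortion puts no limit on the number of circles in which a surface meets such a sphere.

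For the first two results we therefore look for loops that inherit the distortion of the surface. A shortest loop outside a normal subgroup of the fundamental group is such a loop. We have no say in which loop this will be, so the surface is placed in a knotted handlebody in such a way that \emph{every} candidate crosses each meridian disk many times. A version of Pardon's argument, given in Section \ref{sect:boxes}, then applies to the boundary of that handlebody.

The third result needs a different approach, because the shortest loops on a knotted surface may well be unknots. In Sections \ref{sect:chords} and \ref{sect:small} we work instead with straight segments in a complementary region, and adapt the method of essential secants of \cite{Ku} and \cite{DS}. This part is valid in all dimensions. It shows, for example, that a $2$-sphere in $\R^4$ of distortion less than $5\pi/3$ is topologically unknotted (Corollary \ref{cor:higher}).

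\medskip
\noindent\textbf{General Remarks:} Submanifolds and isotopies are smooth, except that auxiliary disks and spheres may have corners. No claim is made that the constants are best possible, and we do not decide whether distortion is unbounded on isotopy classes of hypersurfaces of higher dimension.

\section{Essential chords} \label{sect:chords}

Throughout this section $A$ is a closed subset of $\R^m$ that is a connected smooth $m$-manifold whose boundary is compact, connected and non-empty. Let $B=\R^m-\inter(A)$. Choose $\eta>0$ so small that
\[ N=\{x\in A : \operatorname{dist}(x,\bdd A)<\eta\} \]
is an open collar of $\bdd A$, and let $\tilde N$ be the preimage of $N$ in the universal cover of $A$.

\begin{defin}
A path in $A$ with both ends in $N$ is \emph{essential} if its lifts join different components of $\tilde N$. A \emph{chord} is a non-degenerate straight segment whose ends lie in $\bdd A$ and whose interior lies in $\inter(A)$.
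\end{defin}

Whether a path is essential is unchanged by a homotopy that keeps its ends in $N$, and a path lying in $N$ is inessential. A concatenation of paths with ends in $N$ is inessential if none of its terms is essential, and is essential if exactly one of its terms is.

\begin{lemma} \label{lemma:shortest}
If $\pi_1(\bdd A)\to\pi_1(A)$ is not onto, then there is a shortest essential chord.
\end{lemma}

\begin{proof}
The hypothesis says that $\tilde N$ is disconnected, so there are essential paths with ends in $\bdd A$. Each has length at least $2\eta$. Since $\bdd A$ is compact and $A$ is closed, a sequence of them whose lengths approach the infimum, parameterized with constant speed, has a uniformly convergent subsequence. The limit is homotopic, through paths with ends in $N$, to the late terms of the subsequence. So it is a shortest essential path with ends in $\bdd A$.

Its interior misses $\bdd A$, for otherwise it would be a concatenation of two shorter paths, one of them essential. Being locally shortest in $\inter(A)$, it is straight.
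\end{proof}

For $x,y\in B$ let $e(x,y)$ be the number of essential chords contained in the segment $[x,y]$. This number is finite, since each essential chord has length at least $2\eta$.

\begin{lemma} \label{lemma:continuity}
Suppose $(x,y)\in B\times B$.
\begin{enumerate}
\item If $e(x,y)=0$ then $e=0$ on a neighborhood of $(x,y)$ in $B\times B$.
\item If $e(x,y)=1$ then $e\geq 1$ on a neighborhood of $(x,y)$ in $B\times B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma:[0,1]\to\R^m$ be the linear path from $x$ to $y$. Only finitely many of the chords in $[x,y]$ meet the closed set $A-N$, and the essential chords are among these. Inside the open parameter interval of each of these chords choose a closed interval $J_i$, so large that the interiors of the $J_i$ cover $\sigma^{-1}(A-N)$. Then $\sigma|J_i$ has its ends in $N$, and it is essential exactly when its chord is. Furthermore
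\[ \sigma\Big(\bigcup J_i\Big)\subset\inter(A), \qquad \sigma\Big([0,1]-\bigcup\inter(J_i)\Big)\subset B\cup N. \]
Both $\inter(A)$ and $B\cup N$ are open. So these inclusions remain true for each linear path $\sigma'$ close to $\sigma$, and throughout the straight-line homotopy from $\sigma$ to $\sigma'$. Hence $\sigma'|J_i$ is essential if and only if $\sigma|J_i$ is.

Now suppose the ends of $\sigma'$ lie in $B$. Each $\sigma'|J_i$ lies in a chord of $\sigma'$, and each chord of $\sigma'$ is a concatenation of paths in $N$ and some of the $\sigma'|J_i$. If none of the $\sigma'|J_i$ is essential, then no chord is. If exactly one is essential, then so is the chord that contains it.
\end{proof}

Thus, as a segment with ends in $B$ moves, it can acquire its first essential chord only at a moment when it contains at least two.

\begin{prop} \label{prop:detour}
Let $[p,q]$ be a shortest essential chord. Then each path in $B$ from $p$ to $q$ has length at least $\frac{5\pi}{3}|p-q|$.
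\end{prop}

\begin{proof}
Rescale so that $|p-q|=1$. Then $|x-y|\geq e(x,y)$ for all $x,y\in B$. Let $\gamma:[0,L]\to B$ be a path from $p$ to $q$, parameterized by arc length.

Since $e(p,\gamma(0))=0$ and $e(p,\gamma(L))=1$, Lemma \ref{lemma:continuity} and the connectedness of $[0,L]$ give a time $b$ with $e(p,\gamma(b))\geq 2$. Let $z\in\bdd A$ be the far end of the first essential chord on the segment from $p$ to $\gamma(b)$, and take $z$ as the origin. Then $p$ and $\gamma(b)$ lie in opposite directions from the origin, and both $0$ and $b$ belong to
\[ T=\{t\in[0,L] : e(z,\gamma(t))\geq 1\}. \]
On $T$ we have $|\gamma|\geq 1$. By Lemma \ref{lemma:continuity}, $T$ is closed, and $|\gamma|\geq 2$ at each point of $T$ that is a limit of points of $[0,L]-T$. Let $c=\max T$, so $c\geq b$.

If non-zero vectors $x,y$ make an angle $\theta\in[0,\pi]$, then
\[ |x-y|^2=(|x|-|y|)^2\cos^2(\theta/2)+(|x|+|y|)^2\sin^2(\theta/2), \]
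and so
\begin{equation} \label{eq:angle}
|x-y|\geq(|x|+|y|)\sin(\theta/2)\geq(|x|+|y|)\,\theta/\pi.
\end{equation}

Call a component $(s,t)$ of $[0,c]-T$ \emph{deep} if $|\gamma|<3/2$ somewhere on it. Since $|\gamma(s)|,|\gamma(t)|\geq 2$, a deep component has length at least $1$, so there are only finitely many. Define a path $u$ from $[0,c]$ to the unit sphere as follows. Outside the deep components let $u=\gamma/|\gamma|$. On each deep component let $u$ run at constant speed along a shortest arc between its end values. The speed of $u$ is at most $\pi/4$ on a deep component, by \eqref{eq:angle}, and is at most $1/|\gamma|$ almost everywhere else. So the speed is at most $1$, and it is at most $\pi/4$ wherever $|\gamma|\geq 3/2$.

Let $\theta$ be the angle between $p$ and $\gamma(c)$. Since $u(b)=-u(0)$,
\[ c\geq\length(u)\geq\pi+(\pi-\theta). \]

\emph{Case 1:} $c=L$.

Then $|p|,|q|\geq 1$ and $|p-q|=1$, so \eqref{eq:angle} gives $\theta\leq\pi/3$. Hence $L\geq 5\pi/3$.

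\emph{Case 2:} $c<L$.

Then $|\gamma(c)|\geq 2$, so $|\gamma|\geq 3/2$ on $[c-\frac12,c]$. It follows that
\[ c\geq\length(u)+\tfrac12\big(1-\tfrac{\pi}{4}\big)>2\pi-\theta+\tfrac1{10}. \]
Also, by \eqref{eq:angle},
\[ L-c\geq|\gamma(c)-q|\geq|\gamma(c)-p|-1\geq 3\theta/\pi-1. \]
The sum of the two lower bounds is least when $\theta=\pi$. So $L>\pi+2.1>5\pi/3$.
\end{proof}

\section{Surfaces of small distortion are unknotted} \label{sect:small}

The following criterion is classical; compare Lawson's proof \cite{La} that minimal surfaces in $S^3$ are unknotted.

\begin{lemma} \label{lemma:handlebody}
Suppose $A\subset S^3$ is a compact connected $3$-manifold with non-empty connected boundary and $\pi_1(\bdd A)\to\pi_1(A)$ is onto. Then $A$ is a handlebody.
\end{lemma}

\begin{proof}
Induct on the genus $g$ of $\bdd A$. If $g=0$ then $A$ is a ball by Alexander's theorem. If $g>0$ then $H_1(\bdd A;\Q)\to H_1(A;\Q)$ has a kernel of dimension $g$, so the surjection $\pi_1(\bdd A)\to\pi_1(A)$ is not injective. The loop theorem gives a compressing disk $D\subset A$ for $\bdd A$. If $\bdd D$ separates $\bdd A$, then each loop in $\bdd A$, hence each loop in $A$, has even intersection number with $D$, so $D$ separates $A$. In any case, then, each piece $A'$ of $A$ cut along $D$ has connected boundary, of genus less than $g$.

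Mapping the rest of $A$ into a disk in $\bdd A'$ gives a retraction $A\to A'$ that takes $\bdd A$ into $\bdd A'$. So $\pi_1(\bdd A')\to\pi_1(A')$ is onto, and by induction $A'$ is a handlebody. Since $A$ is recovered from its pieces by attaching a $1$-handle, it is a handlebody too.
\end{proof}

\begin{cor} \label{cor:unknotted}
A closed connected surface $S\subset\R^3$ with $\delta(S)<5\pi/3$ is unknotted.
\end{cor}

\begin{proof}
Let $A$ be the closure of either component of $\R^3-S$. A path in $S$ is a path in $B=\R^3-\inter(A)$, so by Lemma \ref{lemma:shortest} and Proposition \ref{prop:detour} the map $\pi_1(S)\to\pi_1(A)$ is onto. Adding the point at infinity does not change the fundamental group of the unbounded side. By Lemma \ref{lemma:handlebody}, $S$ is a Heegaard surface of $S^3$. By Waldhausen's theorem \cite{Wa} there is only one such surface in each genus, up to isotopy.
\end{proof}

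The same reasoning applies in higher codimension.

\begin{cor} \label{cor:higher}
Suppose $X\subset\R^m$ is a closed connected submanifold of codimension at least $2$, with $\delta(X)<5\pi/3$. Then $\pi_1(\R^m-X)$ is generated by loops in the boundary of a tubular neighborhood of $X$.

In particular, if $X$ is an $n$-sphere in $\R^{n+2}$ with $n\geq 2$, then its group is $\Z$. If $n=2$ then $X$ is topologically unknotted.
\end{cor}

\begin{proof}
Let $B_\epsilon$ be the closed $\epsilon$-neighborhood of $X$ and $A_\epsilon=\R^m-\inter(B_\epsilon)$. Choose $\epsilon_0$ so that $B_{\epsilon_0}$ is a tubular neighborhood. If the first statement fails then, for each $\epsilon<\epsilon_0/2$, $A_\epsilon$ has a shortest essential chord $[p,q]$. This chord leaves $B_{\epsilon_0}$, so $|p-q|\geq\epsilon_0$. Going by way of $X$, its ends are joined in $B_\epsilon$ by a path of length at most $2\epsilon+\delta(X)(|p-q|+2\epsilon)$. Proposition \ref{prop:detour} gives
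\[ 5\pi/3\leq\delta(X)+2\epsilon(1+\delta(X))/\epsilon_0, \]
which is false for small $\epsilon$.

A circle bundle over $S^n$, $n\geq 2$, has cyclic fundamental group, which gives the second statement. The third follows because a locally flat $2$-sphere in $S^4$ with group $\Z$ is topologically unknotted \cite[Theorem 11.7A]{FQ}.
\end{proof}

\section{Shortest loops and shrinking boxes} \label{sect:boxes}

We turn now to large distortion. The first lemma is a standard observation from systolic geometry (see \cite{Gr}).

\begin{lemma} \label{lemma:loop}
Suppose $S\subset\R^3$ is a closed connected surface and $P$ is a proper normal subgroup of $\pi_1(S)$. Let $\gamma$ be a shortest loop in $S$ whose conjugacy class is not in $P$. Then $\gamma$ is a simple closed geodesic, and $d_\gamma=d_S$ on $\gamma$. In particular $\delta(\gamma)\leq\delta(S)$.
\end{lemma}

\begin{proof}
Since $S$ is compact, such a loop exists and is a closed geodesic. Divide it into two arcs $\alpha_1,\alpha_2$, and suppose their ends are joined in $S$ by a path $\beta$, possibly constant, that is shorter than both. The loops $\alpha_1\beta^{-1}$ and $\beta\alpha_2$ are shorter than $\gamma$, so they lie in $P$. Then so does their product $\gamma$, a contradiction.
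\end{proof}

For a finite union $\gamma$ of curves in $\R^3$ let
\[ \lambda(\gamma)=\sup_U\frac{\length(\gamma\cap U)}{\diam(U)}, \]
where $U$ ranges over closed sets of positive finite diameter. Up to a constant factor this is the conformal length of \cite{GG}. It is subadditive under unions. If $\gamma$ is a simple closed curve and $x\in\gamma\cap U$, then all of $\gamma\cap U$ is within distance $\delta(\gamma)\diam(U)$ of $x$ along $\gamma$. Hence
\begin{equation} \label{eq:lambda}
\lambda(\gamma)\leq 2\delta(\gamma).
\end{equation}

For the rest of this section $F\subset\R^3$ is a closed connected surface of genus $h\geq 1$, and $\gamma$ is a simple closed curve that either \emph{misses} $F$ or \emph{lies in} $F$.

\begin{defin}
Let $n(F,\gamma)$ be the least value of $|E\cap\gamma|$, where $E$ ranges over the compressing disks for $F$ on either side. Points on $\bdd E$ are counted.
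\end{defin}

We will bound $n(F,\gamma)$ in terms of $\lambda(\gamma)$. When $\gamma\subset F$ this is Pardon's theorem \cite{Pa}, apart from the constant. The argument below is a rearrangement of his double bubble argument which covers both cases.

For $R\subset\R^3$ let $\rho(R)$ be the rank of $H_1(F\cap R;\Q)\to H_1(F;\Q)$.

\begin{lemma} \label{lemma:dichotomy}
Suppose $R$ is a ball whose boundary is transverse to $F$ and meets $\gamma$ in fewer than $n(F,\gamma)$ points. Then $\rho(R)=0$ or $\rho(R)=2h$.
\end{lemma}

\begin{proof}
Suppose some circle of $F\cap\bdd R$ is essential in $F$. One that is innermost in $\bdd R$ bounds a disk $E\subset\bdd R$ whose interior meets $F$ only in inessential circles. Choose one of the latter that is innermost in $F$, and replace the subdisk of $E$ it bounds by a push-off of the disk it bounds in $F$. The push-off misses $\gamma$. Repeating this yields a compressing disk that meets $\gamma$ in fewer than $n(F,\gamma)$ points, a contradiction.

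So each circle of $F\cap\bdd R$ bounds a disk in $F$. The complement in $F$ of the union of these disks is connected, carries $H_1(F)$, and misses $\bdd R$. If it lies in $R$ then $\rho(R)=2h$. If not, $F\cap R$ lies in the disks and $\rho(R)=0$.
\end{proof}

By a \emph{box} we mean a rectangular solid in general position: its faces are transverse to $F$ and to $\gamma$, its edges are transverse to $F$ and miss $\gamma$, and its vertices miss $F$.

\begin{lemma} \label{lemma:halves}
Suppose a rectangle $D$ divides a box $R$ into boxes $R_1$ and $R_2$, and
\[ |\bdd R\cap\gamma|+2|D\cap\gamma|<n(F,\gamma). \]
If $\rho(R)>0$, then $\rho(R_1)>0$ or $\rho(R_2)>0$.
\end{lemma}

\begin{proof}
Suppose instead that $\rho(R_1)=\rho(R_2)=0$. Choose a bicollar $D\times I$ of $D$ in $R$ in which $F$ and $\gamma$ are vertical, and let $R_i'$ be the closure of $R_i-(D\times I)$. Choose an embedded arc $\alpha\subset\inter(D)-\gamma$, with ends off $F$, that is transverse to the $1$-manifold $F\cap D$ and meets each of its components. Let $x_1,\dots,x_k$ be the points of $\alpha\cap F$, in order. Take a thin strip along $\alpha$ in $D$, and for $0\leq j\leq k$ let $\Delta_j$ be an initial portion of the strip that contains exactly $x_1,\dots,x_j$. Then
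\[ Q_j=R_1'\cup(\Delta_j\times I)\cup R_2' \]
is a ball whose boundary meets $\gamma$ in at most $|\bdd R\cap\gamma|+2|D\cap\gamma|$ points.

By assumption $\rho(Q_0)=0$. Since $\Delta_k$ meets every component of $F\cap D$, each loop in $F\cap R$ is homotopic in $F\cap R$ to a loop in $F\cap Q_k$. So $\rho(Q_k)=\rho(R)>0$. Finally, $F\cap Q_j$ is obtained from $F\cap Q_{j-1}$ by attaching a single band, so $\rho(Q_j)\leq\rho(Q_{j-1})+1$. Hence $\rho(Q_j)=1$ for some $j$, contradicting Lemma \ref{lemma:dichotomy}.
\end{proof}

\begin{prop} \label{prop:boxes}
$n(F,\gamma)\leq 42\,\lambda(\gamma)\leq 84\,\delta(\gamma)$.
\end{prop}

\begin{proof}
The second inequality is \eqref{eq:lambda}. Let $\kappa=3\sqrt3\,\lambda(\gamma)$. Since $24\sqrt3<42$, it suffices to derive a contradiction from the assumption $8\kappa<n(F,\gamma)$.

Call a box $R$ \emph{good} if
\begin{itemize}
\item its longest side is at most three times its shortest,
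\item each of its six faces meets $\gamma$ in at most $\kappa$ points, and
\item $\rho(R)>0$.
\end{itemize}
A cube that contains $F\cup\gamma$ in its interior is good.

Suppose $R$ is good and its longest side has length $a$. Then $\length(\gamma\cap R)\leq\sqrt3\,a\,\lambda(\gamma)$. Consider the rectangles that cut across $R$ perpendicular to this side, through its middle third. On average they meet $\gamma$ in at most $\sqrt3\,a\,\lambda(\gamma)/(a/3)=\kappa$ points. By Sard's theorem almost all of them divide $R$ into two solids in general position. So we may choose one, $D$, that does so and has $|D\cap\gamma|\leq\kappa$.

Both of the resulting boxes have all sides between $a/3$ and $a$, and each of their faces is either $D$ or part of a face of $R$. Since $|\bdd R\cap\gamma|+2|D\cap\gamma|\leq 8\kappa$, Lemma \ref{lemma:halves} shows that one of them is good. Its volume is at most $2/3$ that of $R$.

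Repeating this produces good boxes of arbitrarily small diameter. But the intersection of $F$ with a small enough box lies in a disk in $F$, so such a box has $\rho=0$.
\end{proof}

\section{Tubes around knots} \label{sect:tubes}

\begin{prop} \label{prop:winding}
Suppose $V\subset\R^3$ is a knotted solid torus and $\gamma\subset\inter(V)$ is a simple closed curve of winding number $w$. Then $|w|\leq 84\,\delta(\gamma)$.

If $S\subset\inter(V)$ is a closed connected surface and the image of $H_1(S)$ in $H_1(V)=\Z$ is $n\Z$ with $n\geq 1$, then $\delta(S)\geq n/84$.
\end{prop}

\begin{proof}
Since $V$ is knotted, each compressing disk for $\bdd V$ is a meridian disk of $V$, and so meets $\gamma$ at least $|w|$ times. The first statement then follows from Proposition \ref{prop:boxes}. For the second, apply Lemma \ref{lemma:loop} to the kernel of $\pi_1(S)\to\pi_1(V)$. The winding number of the resulting curve is a non-zero multiple of $n$.
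\end{proof}

\noindent\textbf{Remark:} The order of growth in Proposition \ref{prop:winding} is exact. Fix a diffeomorphism $V\cong(\R/\Z)\times D^2$, and for $n\geq 2$ consider the cable $t\mapsto(t,\frac12e^{2\pi it/n})$, $t\in\R/n\Z$. In the product metric, two points whose parameters differ by $\tau\leq n/2$ are at least $2\tau/n$ apart, and are joined by an arc of length at most $2\tau$. So the cable has distortion $O(n)$ in $\R^3$. The same is then true of a sufficiently thin tube around it, while every torus isotopic to that tube has distortion at least $n/84$.
\medskip

A tube around a torus knot lies in no such solid torus with $n>1$, and for it we use two shortest loops instead of one. The \emph{representativity} $r(K)$ of a non-trivial knot $K$ is the maximum of $n(F,K)$ over the closed connected surfaces $F$ of positive genus that contain $K$ (see \cite{Oz}, \cite{BCTT}). The standard torus shows that $r(T_{p,q})\geq\min(p,q)$ for $p,q\geq 2$.

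\begin{thm} \label{thm:tube}
Suppose $S\subset\R^3$ is isotopic to the boundary of a tubular neighborhood of a non-trivial knot $K$. Then $\delta(S)\geq\sqrt{r(K)}/170$.
\end{thm}

\begin{proof}
Write $\delta=\delta(S)$ and let $W$ be the solid torus that $S$ bounds. Let $\gamma_1$ be a shortest essential loop in $S$, and let $\gamma_2$ be a shortest loop whose class is not a multiple of $[\gamma_1]$. Lemma \ref{lemma:loop} applies to both.

\emph{Claim:} $\gamma_1$ and $\gamma_2$ meet transversally in a single point.

The class $[\gamma_1]$ is primitive, so the two classes are independent and the curves meet. They are distinct geodesics, so they meet transversally. Suppose they have two points $x,y$ in common. Each curve contains a shortest path in $S$ from $x$ to $y$. When there are two such paths, neither remains shortest if it is extended. So $x$ and $y$ are antipodal on both curves, and the curves have the same length. A loop made of half of $\gamma_1$ and half of $\gamma_2$ has that same length but has corners, so it can be shortened. Its class is therefore a multiple of $[\gamma_1]$. Since $[\gamma_2]$ is a sum of two such classes, this is a contradiction, and the Claim follows.
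\medskip

Thus $[\gamma_1],[\gamma_2]$ is a basis of $H_1(S)$, and the winding numbers $w_1,w_2$ of these curves in $W$ are coprime. Proposition \ref{prop:winding}, applied to a slight enlargement of $W$, gives $|w_i|\leq 84\delta$. So there are integers $a_1,a_2$ with
\[ a_1w_1+a_2w_2=1, \qquad |a_1|,|a_2|\leq 84\delta. \]
Let $C$ be the union of $|a_1|$ parallel copies of $\gamma_1$ and $|a_2|$ parallel copies of $\gamma_2$ in $S$, oriented according to the signs of the $a_i$. Take the copies so close to the originals, in the $C^1$ sense, that each has distortion at most $2\delta$. By \eqref{eq:lambda}, $\lambda(C)\leq 168\delta\cdot 4\delta=672\delta^2$.

Resolving the crossings of $C$ according to the orientations gives a simple closed curve $K'\subset S$ in the primitive class $a_1[\gamma_1]+a_2[\gamma_2]$. It is a longitude of $W$, and so is isotopic to $K$.

To control $\lambda(K')$, do each resolution in a chart that straightens the two strands and whose derivative at the crossing is an isometry, using two convex arcs in a disk of radius $\epsilon$. A convex plane arc has length at most $\pi\diam(U)$ in any set $U$. So, for small $\epsilon$, the two new arcs at a crossing together have length at most $7\diam(U)$ in $U$. A set that meets the new arcs at two different crossings has diameter bounded below independently of $\epsilon$, while the total length of all the new arcs tends to $0$ with $\epsilon$. Hence, for small $\epsilon$,
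\[ \lambda(K')\leq\lambda(C)+7\leq 679\delta^2. \]
Now Proposition \ref{prop:boxes} gives $r(K)\leq 42\cdot 679\,\delta^2<(170\delta)^2$.
\end{proof}

\section{Distortion is unbounded in every positive genus} \label{sect:finale}

Stabilizing the tubes around cables already gives surfaces of each positive genus to which Proposition \ref{prop:winding} applies. Their exteriors contain essential tori. We conclude by showing that such tori are not needed.

Following Myers \cite{My}, call a compact connected orientable $3$-manifold with non-empty boundary, other than the ball, \emph{excellent} if it is irreducible and $\bdd$-irreducible and each properly embedded incompressible annulus or torus in it is $\bdd$-parallel. By Thurston's hyperbolization theorem \cite{Th}, an excellent exterior of a genus $g$ handlebody in $S^3$ has a hyperbolic structure of finite volume, with a cusp if $g=1$ and with geodesic boundary if $g\geq 2$. We need the orientable case of \cite[Theorem 1.1]{My}:

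\begin{thm}[Myers] \label{thm:myers}
Let $M$ be a compact connected orientable $3$-manifold, and let $J\subset M$ be a non-empty compact properly embedded $1$-manifold that meets each sphere component of $\bdd M$ in at least two points. Then $J$ is homotopic rel $\bdd J$ to a properly embedded $1$-manifold whose exterior is excellent.
\end{thm}

Apply this to two arcs in a ball in $S^3$. The union of the complementary ball and a neighborhood of the resulting arcs is a genus two handlebody $V$ with excellent exterior. Place the point at infinity outside $V$, and let $w\in\pi_1(V)$ be the commutator of a pair of free generators.

\begin{lemma} \label{lemma:commutator}
If a simple closed curve $\gamma\subset\inter(V)$ is freely homotopic in $V$ to $w^k$, then $n(\bdd V,\gamma)\geq|k|$.
\end{lemma}

\begin{proof}
Any compressing disk $E$ for $\bdd V$ lies in $V$, and cuts $V$ into one or two solid tori. The group $\pi_1(V)$ acts without inversions on the tree dual to the lifts of $E$ in the universal cover. Each vertex stabilizer is generated by a conjugate of the core of one of these solid tori, and so it injects into $H_1(V)$. Since $w$ is non-trivial and null-homologous, it fixes no vertex. So $w$ translates an axis by at least one edge, and for $k\neq 0$ the element $w^k$ translates that axis by at least $|k|$ edges. It follows that $\gamma$ meets $E$ at least $|k|$ times.
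\end{proof}

\begin{thm} \label{thm:main}
For all $g,n\geq 1$ there is a genus $g$ handlebody $H\subset\R^3$, with hyperbolic exterior in $S^3$, that has the following property. If $S$ is isotopic to $\bdd H$, or to a connected sum of $\bdd H$ with any closed connected surface, then
\[ \delta(S)\geq n/84. \]
In particular this bound holds for every stabilization of $\bdd H$.
\end{thm}

\begin{proof}
Let $Z$ be a ball in $\inter(V)$. In $V-\inter(Z)$ choose $g$ disjoint arcs with ends on $\bdd Z$, so that in $\pi_1(V,Z)\cong\pi_1(V)$ the first represents $w^n$ and the others are trivial. By Theorem \ref{thm:myers} we may assume that their exterior in $V-\inter(Z)$ is excellent. Let $H$ be the union of $Z$ and a neighborhood of the arcs. It is a handlebody of genus $g$, and the image of $\pi_1(\bdd H)$ in $\pi_1(V)$ is the cyclic group $\langle w^n\rangle$.

The exterior of $H$ is the union of two excellent manifolds along the genus two surface $\bdd V$, which is incompressible in both. So it is irreducible and $\bdd$-irreducible. An incompressible annulus or torus in it can be isotoped to meet $\bdd V$ in essential circles, and then off $\bdd V$ altogether, since neither side contains an essential annulus. It is therefore parallel into $\bdd H$. So the exterior of $H$ is excellent, and hence hyperbolic.

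A connected sum with $\bdd H$ can be performed inside a small ball in $\inter(V)$ that meets $\bdd H$ in a disk, and this does not change the image of the fundamental group in $\pi_1(V)$. An isotopy of the surface extends to an isotopy of $\R^3$, which carries $V$ along with it. So we may assume that $S\subset\inter(V)$ and that the image of $\pi_1(S)\to\pi_1(V)$ is $\langle w^n\rangle$.

Apply Lemma \ref{lemma:loop} to the kernel of this homomorphism. The result is a simple closed curve $\gamma\subset S$, with $\delta(\gamma)\leq\delta(S)$, that is freely homotopic in $V$ to $w^{jn}$ for some $j\neq 0$. By Lemma \ref{lemma:commutator} and Proposition \ref{prop:boxes},
\[ n\leq n(\bdd V,\gamma)\leq 84\,\delta(\gamma)\leq 84\,\delta(S). \qedhere \]
\end{proof}

\end{document}
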